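\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{pro}{Proposition}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{theo}[pro]{Theorem}
\theoremstyle{definition}
\newtheorem{exa}[pro]{Example}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wi}{\widetilde}

\title{Optimal spectral bounds on the amplitude\\ of the first Dirichlet eigenvector of a Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\varphi$ be the positive Dirichlet eigenvector of an irreducible absorbed Markov chain. Diaconis and Miclo bounded $\sup\varphi/\inf\varphi$ by a product $\beta\Pi$ of two spectral quantities, for finite reversible chains and for birth and death processes with an entrance boundary. We treat all non-explosive chains, finite or denumerable, whose Green function has a finite trace. Under reversibility, the bound $\beta\Pi$ remains true and is optimal. Without reversibility it already fails on three states, and we find the best possible bound for every value of $(\beta,\Pi)$. This bound is explicit, does not exceed $\beta(1+2\Pi\ln\Pi)$, and is approached by oriented cycles. The main tool is a differential inequality for the resolvent, which takes the place of the interlacing of eigenvalues.
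\end{abstract}

\section{Introduction}

The first Dirichlet eigenvector $\varphi$ of an absorbed Markov process turns it into an ergodic process, its Doob transform. Diaconis and Miclo \cite{DM1} showed that the total variation distance to quasi-stationarity of the former and the distance to equilibrium of the latter agree up to a factor $2a_\varphi$, where
\[
a_\varphi:=\frac{\sup\varphi}{\inf\varphi}
\]
is the \emph{amplitude} of $\varphi$. In \cite{DM2} they estimated $a_\varphi$ in terms of the spectrum, first for finite reversible chains and then, in their main theorem, for birth and death processes having infinity as an entrance boundary. The present paper removes both the birth and death structure and the reversibility, and determines the optimal form of the estimate.

The book of Collet, Mart\'{\i}nez and San Mart\'{\i}n \cite{CMS} is a general reference on quasi-stationarity. Among the non-spectral approaches to $\varphi$, Champagnat and Villemonais \cite{CV} obtain its boundedness from Doeblin and Harnack type conditions, and Diaconis, Houston-Edwards and Saloff-Coste \cite{DHS} study it for finite reversible chains under geometric assumptions.

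\medskip
Consider first a finite set $S$ of cardinality $N\geq2$, with an irreducible subMarkovian generator $K$: the off-diagonal entries are non-negative and the row sums are non-positive. We assume that the set of points from which absorption can occur,
\[
O:=\Big\{x\in S:\ \sum_{y\in S}K(x,y)<0\Big\},
\]
is not empty. Let $(X_t)_{0\le t<\zeta}$ be the associated process, $\zeta$ its lifetime, and $\tau_y$ the hitting time of $y$. Put
\[
h(x,y):=\PP_x[\tau_y<\zeta].
\]
The eigenvalues of $-K$, repeated according to their algebraic multiplicities, are denoted $\lambda_0,\dots,\lambda_{N-1}$. Here $\lambda_0>0$ is the simple eigenvalue associated with the positive eigenvector $\varphi$. The others may be complex and satisfy $\re\lambda_n\geq\lambda_0$. For $B\subset S$, let $K_B$ be the $B\times B$ submatrix of $K$ and $\lambda_0(B)$ the smallest real eigenvalue of $-K_B$, with $\lambda_0(\emptyset):=+\infty$. By Perron--Frobenius theory, all the eigenvalues of $-K_B$ have real part at least $\lambda_0(B)$, the map $B\mapsto\lambda_0(B)$ is non-increasing, and $\lambda_0(B)>\lambda_0$ for $B\neq S$. Define
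\begin{equation}\label{data}
\beta_y:=\Big(1-\frac{\lambda_0}{\lambda_0(S\setminus\{y\})}\Big)^{-1},\qquad
\beta:=\max_{y\in O}\beta_y,\qquad
\Pi:=\prod_{n\geq1}\Big|1-\frac{\lambda_0}{\lambda_n}\Big|^{-1}.
\end{equation}
The moduli can be dropped when conjugate eigenvalues are grouped together. In this notation, Proposition 3 of \cite{DM2} says that for reversible $K$,
\begin{equation}\label{DM}
a_\varphi\leq\beta\,\Pi.
\end{equation}
Its proof relies on a representation of absorption times by exponential variables and on the interlacing of eigenvalues. Neither is available in general, and \eqref{DM} can fail even when the spectrum is real (Example \ref{three}). The correct bound is given by the function
\begin{equation}\label{Phi}
\Phi(b,p):=\min_{n\in\NN:\ b^n>p}\ \frac{1+p\,(n(b-1)-1)}{1-p\,b^{-n}},\qquad b>1,\ p\geq1.
\end{equation}
We will check in Lemma \ref{lemPhi} that for $p>1$,
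\begin{equation}\label{size}
bp\ <\ \Phi(b,p)\ \leq\ b\,(1+2p\ln p)\ \leq\ bp^2,
\end{equation}
and that $\Phi(b,p)\sim\frac{b-1}{\ln b}\,p\ln p$ as $p\to\infty$ with $b$ fixed.

\begin{pro}\label{finite}
In the finite setting, for all $x,y\in S$,
\begin{equation}\label{pointwise}
h(x,y)\ \leq\ \frac{\varphi(x)}{\varphi(y)}\ \leq\ \Phi(\beta_y,\Pi)\,h(x,y),
\end{equation}
and consequently $a_\varphi\leq\Phi(\beta,\Pi)$. If $K$ is reversible, $\Phi(b,p)$ can be replaced by $bp$ in both bounds.
\end{pro}

Neither function can be lowered at any point of $(1,\infty)^2$:

\begin{pro}\label{optimal}
Let $b>1$ and $p>1$. The supremum of $a_\varphi$ over the finite irreducible generators with $\beta=b$ and $\Pi=p$ is equal to $\Phi(b,p)$. The supremum over the reversible ones is equal to $bp$.
\end{pro}

In particular, no inequality of the form $a_\varphi\leq C(\beta)\Pi$ holds for all chains.

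\medskip
Now let $S$ be finite or denumerable, and let $K$ be an irreducible subMarkovian generator on $S$ with finite entries. Take for $X$ the minimal process, whose lifetime $\zeta$ is the time of absorption or of explosion. Its Green function is
\[
G(x,y):=\EE_x\Big[\int_0^\zeta \mathbf 1_{\{X_t=y\}}\,dt\Big]=h(x,y)\,G(y,y).
\]
The role of the entrance boundary assumption is played by the condition
\begin{equation}\label{T}
T:=\sum_{x\in S}G(x,x)<+\infty.
\end{equation}
Under \eqref{T}, $G$ is a norm limit of finite rank operators on the space of bounded functions, so it is compact. Conditioning on the first jump shows that $KGf=-f$ for bounded $f$. The eigenvalues $\lambda_0,\lambda_1,\dots$ of $-K$ are defined as the inverses of the non-zero eigenvalues of $G$, with their algebraic multiplicities, listed by non-decreasing modulus. The same definition applies to the process killed when it leaves $B\subset S$, and gives $\lambda_0(B)$. We keep the notation \eqref{data}. Here is our main result.

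\begin{theo}\label{main}
Assume \eqref{T}.
\begin{itemize}
\item[(a)] The eigenvalue $\lambda_0$ is positive and simple, with a positive and bounded eigenvector $\varphi$. We have $\re\lambda_n\geq\lambda_0$ for all $n$, $\lambda_0(S\setminus\{y\})>\lambda_0$ for all $y\in S$, and
\[
\sum_{n\geq0}\re\frac1{\lambda_n}=T,\qquad 1\leq\Pi<+\infty.
\]
\item[(b)] The estimate \eqref{pointwise} holds for all $x,y\in S$. In particular, for any $y\in S$, the amplitude is finite if and only if $\inf_x h(x,y)>0$.
\item[(c)] If $X$ does not explode and $O$ is finite, then $\inf\varphi=\min_O\varphi$ and
\[
a_\varphi\ \leq\ \Phi(\beta,\Pi)\ \leq\ \beta\,(1+2\Pi\ln\Pi).
\]
\item[(d)] If $K$ is reversible with respect to a positive measure, $\Phi(b,p)$ can be replaced by $bp$ in (b) and (c).
\end{itemize}
\end{theo}

The finiteness of $O$ in (c) costs nothing, because $\sup_{y\in O}\beta_y=+\infty$ when $O$ is infinite. Part (b) remains informative in that case.

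The next statement gives three converses concerning \eqref{T}. For infinite $S$, fix finite sets $S_1\subset S_2\subset\cdots$ with union $S$, each having at least two points, such that the $K_{S_N}$ are irreducible. Unions of closed paths through a given point will do. Write $\Pi(S_N)$ for the product in \eqref{data} associated with $K_{S_N}$.

\begin{pro}\label{converse}
Let $S$ be denumerable.
\begin{itemize}
\item[(a)] If \eqref{T} fails, then $\lambda_0(S_N)\to0$ or $\Pi(S_N)\to+\infty$.
\item[(b)] Let $K$ be reversible with respect to $\eta$, and let $(e^{-tA})_{t\geq0}$ be the self-adjoint semigroup of $X$ in $\LL^2(\eta)$. Then \eqref{T} holds if and only if the spectrum of $A$ consists of positive eigenvalues whose inverses, counted with multiplicity, are summable. These eigenvalues are then the $\lambda_n$.
\item[(c)] Let $S=\NN=\{1,2,\dots\}$ and $O=\{1\}$. Assume that $K$ is downward skip-free, meaning that $K(x,y)=0$ for $y<x-1$, and that $X$ is a.s.\ absorbed from any starting point. Then $T=\sup_x\EE_x[\zeta]$. This quantity is finite if and only if $Kf\leq-\lambda f$ for some $\lambda>0$ and some positive $f$ of finite amplitude. In that case $\varphi$ is increasing and
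\[
a_\varphi=\prod_{n\geq0}\Big|1-\frac{\lambda_0}{\wi\lambda_n}\Big|^{-1},
\]
where the $\wi\lambda_n$ are the eigenvalues of $-K_{\NN\setminus\{1\}}$.
\end{itemize}
\end{pro}

For a birth and death process absorbed at $0$, infinity is an entrance boundary exactly when absorption is certain and its mean time is bounded. The operator $A$ is then the Friedrichs extension of $-K$ used in \cite{DM2}. So Theorem 4 of \cite{DM2} is the birth and death case of Theorem \ref{main} and Proposition \ref{converse}. Note that for a non-reversible generator violating \eqref{T}, part (a) only concerns the finite truncations: nothing is claimed about the spectrum of $G$ itself.

Some of the side statements have well-known antecedents. The trace formula in Theorem \ref{main}(a) is an eigentime identity, see Mao \cite{Mao}. The product in Proposition \ref{converse}(c) comes from the law of passage times, due to Brown and Shao \cite{BS} for finite skip-free chains (see also Fill \cite{Fill}) and to Gong, Mao and Zhang \cite{GMZ} for denumerable birth and death processes. Entrance boundaries of skip-free chains and their quasi-stationary distributions were studied by Yamato \cite{Yam}.

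\medskip
Section \ref{sec2} establishes the inequality which replaces interlacing. Propositions \ref{finite} and \ref{optimal} are proved in Section \ref{sec3}. Section \ref{sec4} deals with denumerable state spaces and ends with examples.

\section{A substitute for interlacing}\label{sec2}

In this section $S$ is finite. Our aim is to bound the ratios of $\varphi$ by a determinant attached to $S\setminus\{y\}$, and then to compare this determinant with $\Pi$.

For $B\subset S$, define
\[
D_B(\lambda):=\frac{\det(-K_B-\lambda)}{\det(-K_B)},\qquad D_\emptyset:=1.
\]
This polynomial is positive on $[0,\lambda_0(B))$. On that interval, put
\[
M_B(\lambda):=\frac1{D_B(\lambda)},\qquad G^B_\lambda:=(-K_B-\lambda)^{-1}=\sum_{j\geq0}\lambda^j(G^B)^{j+1},
\]
where $G^B:=G^B_0$ is the Green function of the process killed when it leaves $B$. Let $\cC_B$ be the set of linear combinations, with non-negative coefficients, of the constant $1$ and of the functions $\lambda\mapsto G^B_\lambda(x,z)$, $x,z\in B$. Its elements are power series with non-negative coefficients.

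We need the classical formulas describing the removal of one point. Let $x\in B$ and $C:=B\setminus\{x\}$. For $0\leq\lambda<\lambda_0(C)$, set
\begin{equation}\label{u}
g(\lambda):=\sum_{v,w\in C}K(x,v)G^C_\lambda(v,w)K(w,x),\qquad
u(\lambda):=G^B(x,x)\big(\lambda+g(\lambda)-g(0)\big).
\end{equation}
The Schur complement of $-K_C-\lambda$ in $-K_B-\lambda$ is $|K(x,x)|-\lambda-g(\lambda)$. At $\lambda=0$ it equals $1/G^B(x,x)$, so in general it equals $(1-u(\lambda))/G^B(x,x)$. Hence
\begin{equation}\label{schur1}
D_B=(1-u)D_C\qquad\text{on }[0,\lambda_0(C)).
\end{equation}
For $0\le\lambda<\lambda_0(B)$ and $z\in C$, block inversion gives
\begin{equation}\label{schur2}
G^B_\lambda(x,x)=\frac{G^B(x,x)}{1-u(\lambda)},\qquad
G^B_\lambda(x,z)=G^B_\lambda(x,x)\sum_{v\in C}K(x,v)G^C_\lambda(v,z).
\end{equation}
On $(0,\lambda_0(B))$ we have $0<u<1$, so by induction $M_B>1$ there whenever $B\neq\emptyset$. We can thus define
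\[
r_B:=\frac{M_B'}{M_B-1}\quad\text{for }B\neq\emptyset,\qquad r_\emptyset(\lambda):=\frac1\lambda.
\]
The identity $M_B'=r_B(M_B-1)$ holds in both cases.

\begin{lem}\label{key}
For any $B\subset S$ and $f\in\cC_B$, we have on $(0,\lambda_0(B))$
\[
\text{\rm(i)}\ \ f\leq M_B\,f(0),\qquad
\text{\rm(ii)}\ \ f'\leq r_B\,(f-f(0)),\qquad
\text{\rm(iii)}\ \ r_B(\lambda)\geq1/\lambda.
\]
\end{lem}

Inequality (i) reflects the known fact that $M_B$ is the moment generating function of the running time of Wilson's algorithm, see Marchal \cite{Mar} and Avena and Gaudilli\`ere \cite{AG}. The important point for us is (ii).

\begin{proof}
We use induction on the cardinality of $B$, the case $B=\emptyset$ being clear. Since (i) and (ii) are linear in $f$ and hold for constants, it is enough to treat the entries $G^B_\lambda(x,z)$. Fix $x\in B$, let $C$, $g$, $u$ be as above, and write $r:=r_C$. As $g\in\cC_C$, properties (ii) and (iii) for $C$ give
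\begin{equation}\label{ru}
u'\leq r\,u\qquad\text{on }(0,\lambda_0(C)).
\end{equation}
By \eqref{schur2}, the entry $G^B_\lambda(x,z)$ is a positive multiple of
\[
f=\frac{k}{1-u},\qquad\text{with }k\in\cC_C.
\]
If $k(0)=0$, then $k$ vanishes identically by (i) for $C$. So we may assume that $k(0)=f(0)=1$. The induction hypothesis then reads
\[
1\leq k\leq M_C,\qquad k'\leq r(k-1).
\]
Since $M_B=M_C/(1-u)$, we get (i). Furthermore,
\begin{align}
\frac{f'}{f-1}=\frac{(1-u)k'+ku'}{(1-u)(k-1+u)}
&\leq\frac{(1-u)r(k-1)+ku'}{(1-u)(k-1+u)}\nonumber\\
&=r+\frac{u'}{1-u}-\frac{ru-u'}{k-1+u}.\label{comp}
\end{align}
The same computation applies with $M_C$ and $M_B$ in place of $k$ and $f$. It is then an equality, because $M_C'=r(M_C-1)$:
\[
r_B=r+\frac{u'}{1-u}-\frac{ru-u'}{M_C-1+u}.
\]
By \eqref{ru} and $k\leq M_C$, the expression \eqref{comp} is at most $r_B$. This proves (ii).

Finally, the choice $z=x$, for which $k=1$, gives $r_B\geq u'/(u(1-u))\geq u'/u$. As $u$ is convex and $u(0)=0$, we have $u'/u\geq1/\lambda$, which is (iii).
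\end{proof}

Here is what this gives for the eigenvector.

\begin{lem}\label{twoineq}
Let $y\in S$, $C:=S\setminus\{y\}$ and $M:=M_C(\lambda_0)$. Then for all $x\in S$,
\begin{equation}\label{hM}
h(x,y)\leq\frac{\varphi(x)}{\varphi(y)}\leq M\,h(x,y).
\end{equation}
Moreover, if $\wi\lambda_0,\dots,\wi\lambda_{N-2}$ are the eigenvalues of $-K_C$, then
\begin{equation}\label{subst}
M-1\leq\Pi\sum_{k=0}^{N-2}\frac{\lambda_0}{\wi\lambda_k-\lambda_0}.
\end{equation}
\end{lem}

\begin{proof}
Recall that $\lambda_0<\lambda_0(C)$. In \eqref{hM} we may assume that $x\in C$. On $C$ we have
\[
(-K_C-\lambda_0)\varphi=K(\cdot,y)\varphi(y),\qquad -K_C\,h(\cdot,y)=K(\cdot,y).
\]
Thus the function $f(\lambda):=\sum_{z\in C}G^C_\lambda(x,z)K(z,y)$, which belongs to $\cC_C$, satisfies $f(\lambda_0)=\varphi(x)/\varphi(y)$ and $f(0)=h(x,y)$. Its monotonicity and Lemma \ref{key}(i) give \eqref{hM}.

Next let $u$ be the function \eqref{u} associated with the removal of $y$ from $S$. As $D_S(\lambda_0)=0$ and $D_C(\lambda_0)>0$, equation \eqref{schur1} shows that $u(\lambda_0)=1$. Differentiating $D_S(\lambda)=\prod_n(1-\lambda/\lambda_n)$ and \eqref{schur1} at $\lambda_0$, we get
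\begin{equation}\label{Piu}
\frac1\Pi=-\lambda_0D_S'(\lambda_0)=\frac{\lambda_0\,u'(\lambda_0)}{M}.
\end{equation}
By \eqref{ru}, $u'(\lambda_0)\leq M_C'(\lambda_0)/(M-1)$. Therefore $M-1\leq\Pi\,\lambda_0(\ln M_C)'(\lambda_0)$, which is \eqref{subst}.
\end{proof}

The upper bound in \eqref{hM} is reached by skip-free chains. This is a form of the passage time formula of \cite{BS}, and we include its short proof.

\begin{lem}\label{skip}
If $S=\{1,\dots,N\}$ and $K$ is downward skip-free, then for all $x\in S$,
\[
\frac{\varphi(x)}{\varphi(1)}=h(x,1)\,\frac{D_{\{x+1,\dots,N\}}(\lambda_0)}{D_{\{2,\dots,N\}}(\lambda_0)}.
\]
In particular, if $O=\{1\}$, then $a_\varphi=M_{S\setminus\{1\}}(\lambda_0)$.
\end{lem}

\begin{proof}
For $x\geq2$, the only transition from $B:=\{x,\dots,N\}$ to $S\setminus B$ goes from $x$ to $x-1$. Solving on $B$ the equations satisfied by $\varphi$ and $h(\cdot,1)$, we find
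\[
\frac{\varphi(x)}{\varphi(x-1)}=G^B_{\lambda_0}(x,x)K(x,x-1),\qquad
\frac{h(x,1)}{h(x-1,1)}=G^B(x,x)K(x,x-1).
\]
By \eqref{schur1} and \eqref{schur2}, the quotient of these two numbers is $D_{B\setminus\{x\}}(\lambda_0)/D_B(\lambda_0)>1$. The product of these quotients telescopes. When $O=\{1\}$, we have $h(\cdot,1)=1$, so $\varphi$ is increasing and $a_\varphi=\varphi(N)/\varphi(1)$.
\end{proof}

\section{Spectral bounds and extremal chains}\label{sec3}

It remains to eliminate the $\wi\lambda_k$ from \eqref{subst} without any loss. This is an elementary optimization problem, whose solution produces $\Phi$.

For $t\geq1$, let $\ell(t):=\int_0^1t^s\,ds$, so that $\ell(t)=(t-1)/\ln t$ for $t>1$. For $b>1$, define $\Lambda_b$ on $[1,\infty)$ by
\[
\Lambda_b(t):=n(b-1)+t\,b^{-n}-1\qquad\text{for }t\in[b^n,b^{n+1}],\ n\in\ZZ_+.
\]
This is the piecewise affine interpolation of $t\mapsto\ell(b)\ln t$ at the powers of $b$. It is therefore increasing and concave, and it is the minimum of the affine functions appearing in its definition. Its slope at $t$ is at least $1/t$. We have
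\begin{equation}\label{Lam}
\Lambda_b(bt)=\Lambda_b(t)+b-1,\qquad \ln t\leq\Lambda_b(t)\leq\ell(b)\ln t.
\end{equation}

\begin{lem}\label{var}
For $t\geq1$, $\Lambda_b(t)$ is the maximum of $\sum_kv_k$ over the finite families of numbers $v_k\in[0,b-1]$ such that $\prod_k(1+v_k)\leq t$. In particular it is non-decreasing in $b$.
\end{lem}

\begin{proof}
For $s\geq1$, the function $v\mapsto\Lambda_b(s(1+v))-\Lambda_b(s)-v$ is concave and vanishes at $0$ and at $b-1$. So it is non-negative in between. By iteration, $\sum_kv_k\leq\Lambda_b(\prod_k(1+v_k))\leq\Lambda_b(t)$. For $t\in[b^n,b^{n+1})$, equality is obtained with $n$ terms equal to $b-1$ and one term equal to $tb^{-n}-1$.
\end{proof}

\begin{lem}\label{lemPhi}
For $b>1$, $p\geq1$ and $t\geq1$,
\begin{equation}\label{equiv}
t\leq\Phi(b,p)\quad\Longleftrightarrow\quad t-1\leq p\,\Lambda_b(t).
\end{equation}
The last inequality is strict when $p>1$ and $1<t<\Phi(b,p)$. The function $\Phi$ is upper semicontinuous and non-decreasing in $b$. It satisfies $\Phi(b,1)=b$, as well as \eqref{size} and the asymptotic formula following it.
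\end{lem}

\begin{proof}
The function $F(t):=p\Lambda_b(t)-(t-1)$ is concave, is non-negative on $[1,b]$, and tends to $-\infty$. So $\{F\geq0\}=[1,t_*]$ for some $t_*\geq b$. If $p=1$, then $t_*=b$. If $p>1$, then $F(b)>0$, and thus $F>0$ on $(1,t_*)$.

We have $F=\min_nF_n$, where
\[
F_n(t):=1+p(n(b-1)-1)-(1-pb^{-n})\,t.
\]
When $b^n>p$, the inequality $F_n(t_*)\geq0$ says that $t_*$ is at most the $n$-th ratio in \eqref{Phi}. For the index $n$ such that $t_*\in[b^n,b^{n+1})$, the function $F_n$ vanishes at $t_*$ and is negative just after. So $b^n>p$ and the $n$-th ratio equals $t_*$. Hence $t_*=\Phi(b,p)$, which proves \eqref{equiv}. Monotonicity in $b$ follows from Lemma \ref{var}. Upper semicontinuity is read on \eqref{Phi}, since each ratio is continuous on the open set $\{b^n>p\}$.

Let $p>1$. By \eqref{Lam}, $F(bp)=p\Lambda_b(p)-(p-1)\geq p\ln p-(p-1)>0$, so $t_*>bp$. Put $\rho:=t_*/b$. Chebyshev's integral inequality and \eqref{Lam} give
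\[
\ell(b)\ell(\rho)\leq\ell(t_*)\leq p\,\ell(b).
\]
By Jensen's inequality, $\sqrt\rho\leq\ell(\rho)\leq p$. It follows that $\rho\leq1+p\ln\rho\leq1+2p\ln p$. The last inequality of \eqref{size} is $p\leq\ell(p^2)$. Finally, $t_*-1=p\Lambda_b(t_*)$ and $\Lambda_b(t)\sim\ell(b)\ln t$ at infinity. As $p\to\infty$, this gives $\ln t_*\sim\ln p$ and then $t_*\sim\ell(b)\,p\ln p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
Fix $y\in S$ and keep the notation of Lemma \ref{twoineq}. Set
\[
w_k:=\frac{\lambda_0}{\wi\lambda_k-\lambda_0},\qquad v_k:=\re w_k.
\]
Since $\re\wi\lambda_k\geq\lambda_0(C)>\lambda_0$, we have
\[
0<v_k\leq|w_k|\leq\frac{\lambda_0}{\lambda_0(C)-\lambda_0}=\beta_y-1,
\qquad
\prod_k(1+v_k)\leq\prod_k|1+w_k|=M.
\]
The sum in \eqref{subst} is real, so it equals $\sum_kv_k$. Lemma \ref{var} then gives $M-1\leq\Pi\,\Lambda_{\beta_y}(M)$. By \eqref{equiv}, this means that $M\leq\Phi(\beta_y,\Pi)$, and \eqref{pointwise} follows from \eqref{hM}.

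In the reversible case we argue as in \cite{DM2}. With both spectra in non-decreasing order, Cauchy's interlacing theorem gives $\wi\lambda_k\geq\lambda_k$, whence
\[
M=\beta_y\prod_{k=1}^{N-2}\Big(1-\frac{\lambda_0}{\wi\lambda_k}\Big)^{-1}\leq\beta_y\Pi.
\]

To bound the amplitude, note that $X$ visits $O$ before $\zeta$, say for the first time at $\tau_O$. From $\varphi=\lambda_0G\varphi$ and the strong Markov property,
\begin{equation}\label{minO}
\varphi(x)=\lambda_0\,\EE_x\Big[\int_0^\zeta\varphi(X_t)\,dt\Big]\geq\EE_x[\varphi(X_{\tau_O})]\geq\min_O\varphi.
\end{equation}
So $\varphi$ is minimal at some $y\in O$. It remains to apply the pointwise bound with this $y$, using $h\leq1$ and $\beta_y\leq\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{optimal}]
Only the lower bounds on the suprema have to be proved.

\emph{General case.} Let $t\in(bp,\Phi(b,p))$. We construct a generator with $\beta=b$, $\Pi=p$ and $a_\varphi=t$. As in the proof of Lemma \ref{var}, choose $v_1,\dots,v_n\in(0,b-1]$ with
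\[
v_1=b-1,\qquad\prod_k(1+v_k)=t,\qquad\sum_kv_k=\Lambda_b(t).
\]
For $c>0$, consider the oriented cycle on $S=\{0,\dots,n\}$ with jump rates
\[
K(k,k-1)=\mu_k:=1+1/v_k\quad(1\leq k\leq n),\qquad K(0,n)=c.
\]
Absorption occurs only from $0$, at rate $1+c(t-1)$. The positive function $\varphi(k):=\prod_{j=1}^k(1+v_j)$ satisfies $K\varphi=-\varphi$. So $\lambda_0=1$ and $a_\varphi=t$.

With $C=S\setminus\{0\}$, the matrix $-K_C$ is triangular, with eigenvalues $\mu_1,\dots,\mu_n$. The smallest is $b/(b-1)$, so $\beta=b$. We also get $M_C(1)=t$ and $M_C'(1)=t\Lambda_b(t)$. The functions \eqref{u} associated with the removal of $0$ are
\[
g(\lambda)=c\prod_k\frac{\mu_k}{\mu_k-\lambda}=cM_C(\lambda),\qquad
u(\lambda)=\frac{\lambda+c(M_C(\lambda)-1)}{1+c(t-1)}.
\]
Therefore \eqref{Piu} gives
\[
\Pi=t\,\frac{1+c(t-1)}{1+c\,t\,\Lambda_b(t)}.
\]
As $c\to0$, this tends to $t>p$. As $c\to\infty$, it tends to $(t-1)/\Lambda_b(t)$, which is smaller than $p$ by Lemma \ref{lemPhi}. So $\Pi=p$ for some $c>0$.

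\emph{Reversible case.} We use the solution of the inverse problem for Jacobi matrices (see Hald \cite{Hald}). Given
\[
\lambda_0<\wi\lambda_0<\lambda_1<\wi\lambda_1<\dots<\wi\lambda_{N-2}<\lambda_{N-1},
\]
there is a symmetric tridiagonal matrix $J$ indexed by $\{1,\dots,N\}$, with non-zero entries next to the diagonal, whose eigenvalues are the $\lambda_k$ and whose submatrix on $\{2,\dots,N\}$ has eigenvalues $\wi\lambda_k$. Conjugating by a diagonal matrix of signs, we can take the entries next to the diagonal to be negative. If $\lambda_0>0$, then $J^{-1}$ has positive entries. Put $\psi:=J^{-1}(\cdot,1)$ and $K(x,y):=-J(x,y)\psi(y)/\psi(x)$. This is a birth and death generator with $O=\{1\}$, and Lemma \ref{skip} gives
\[
a_\varphi=\prod_{k=0}^{N-2}\Big(1-\frac{\lambda_0}{\wi\lambda_k}\Big)^{-1}.
\]
Write $p=p_1\cdots p_{N-1}$ with $b>p_1>\dots>p_{N-1}>1$, which is possible for all large $N$. Choose $\lambda_0=1$, $\wi\lambda_0=b/(b-1)$, and $\lambda_k=p_k/(p_k-1)$ for $k\geq1$. Then $\beta=b$ and $\Pi=p$. Letting $\wi\lambda_k$ decrease to $\lambda_k$ for $1\leq k\leq N-2$, we get $a_\varphi\to bp/p_{N-1}$. Since $p_{N-1}\leq p^{1/(N-1)}$, this limit is arbitrarily close to $bp$.
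\end{proof}

By \eqref{size}, the inequality \eqref{DM} becomes true for all chains once $\Pi$ is squared. No smaller exponent works. Indeed, \eqref{Lam} and \eqref{equiv} give $\Phi(b,\ell(t))\geq t$ for all $b,t>1$. So a general bound $a_\varphi\leq\beta\Pi^\alpha$ would imply $t\leq\ell(t)^\alpha$, by letting $b\to1$, and then $\alpha\geq2$, by letting $t\to1$.

\begin{exa}\label{three}
The cycle with $v_1=1$, $v_2=1/2$ and $c=3$ has generator
\[
K=\begin{pmatrix}-10&0&3\\2&-2&0\\0&3&-3\end{pmatrix}
\]
and $\varphi=(1,2,3)$. The eigenvalues of $-K$ are $1$ and $7\pm\sqrt7$, and those of $-K_{S\setminus\{0\}}$ are $2$ and $3$. All of them are real, but $\beta\Pi=2\cdot42/29<3=a_\varphi$.
\end{exa}

\section{Denumerable state spaces}\label{sec4}

We approximate $X$ by the processes killed when they leave the finite sets $S_N$. This creates new points of absorption, so the amplitudes need not converge. The pointwise estimate \eqref{pointwise}, however, does not involve $O$, and it passes to the limit. For finite $S$, take $S_N=S$ below.

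Assume \eqref{T} until the end of the proof of Theorem \ref{main}. Then $m(x):=G(x,x)$ defines a finite measure on $S$. For $B\subset S$, let $G^B$ be the Green function of the process killed when it leaves $B$, extended by zero to $S\times S$, and put $T_B:=\sum_xG^B(x,x)$. Since $0\leq G^B(x,y)\leq m(y)$, the operator $G^B$ has a kernel with values in $[0,1]$ with respect to $m$. Thus it is a Hilbert--Schmidt operator on $\LL^2(m)$, and its range consists of bounded functions. In particular its non-zero eigenvalues and their algebraic multiplicities are the same in $\LL^2(m)$ as in the space of bounded functions.

Two classical results will be used.
\begin{itemize}
\item If $H$ is a Hilbert--Schmidt operator with non-zero eigenvalues $\alpha_n$, then $\sum_n|\alpha_n|^2<\infty$. The entire function $\det_2(I-zH)=\prod_n(1-z\alpha_n)e^{z\alpha_n}$ depends continuously on $H$ for the Hilbert--Schmidt norm, locally uniformly in $z$ (Simon \cite[Chapter 9]{Sim}).
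\item If a compact integral operator on $\LL^2(m)$ has an everywhere positive kernel, then its spectral radius is a positive and algebraically simple eigenvalue. The corresponding eigenfunctions of the operator and of its adjoint can be chosen positive (Jentzsch's theorem, see Schaefer \cite[Chapter V]{Sch}).
\end{itemize}
Define
\[
D_B(z):=e^{-zT_B}\,{\det}_2(I-zG^B).
\]
For finite $B$ this equals $\det(I-zG^B)$, in agreement with Section \ref{sec2}.

\begin{lem}\label{det}
Let $B\subset S$ be non-empty, $B_N:=B\cap S_N$, and let $(\mu_n)$ be the eigenvalues of $-K_B$. Then $D_{B_N}\to D_B$ locally uniformly, and $\lambda_0(B_N)$ decreases to $\lambda_0(B)>0$. Moreover $\re\mu_n\geq\lambda_0(B)$ for all $n$, and
\[
\sum_n\re\frac1{\mu_n}=T_B,\qquad D_B(z)=\prod_n\Big(1-\frac z{\mu_n}\Big),
\]
where conjugate factors are grouped together.
\end{lem}

\begin{proof}
The minimal process visits finitely many points before any time $t<\zeta$, so $G^{B_N}$ increases pointwise to $G^B$. By dominated convergence, $G^{B_N}\to G^B$ in Hilbert--Schmidt norm and $T_{B_N}\to T_B$. Hence $D_{B_N}\to D_B$ locally uniformly.

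Let $\mu$ be the limit of the non-increasing sequence $\lambda_0(B_N)$. It is a zero of $D_B$, so $\mu>0$. The $D_{B_N}$ have no zero in $\{\re z<\mu\}$, and by Hurwitz's theorem neither does $D_B$. Thus $\mu$ is the only zero of smallest modulus, that is, $\mu=\lambda_0(B)$.

By Hurwitz's theorem again, any finite family of zeros of $D_B$, counted with multiplicity, is a limit of families of zeros of the $D_{B_N}$. The inverses of the zeros of $D_{B_N}$ have positive real parts and add up to $T_{B_N}$. It follows that
\[
c:=T_B-\sum_n\re\frac1{\mu_n}\geq0.
\]
The family $(\mu_n)$ is invariant under conjugation, so $D_B(z)=e^{-cz}\prod_n(1-z/\mu_n)$ with conjugate factors grouped.

It remains to see that $c=0$. For $s>0$ we have $|1+s/\mu_n|\geq1$, so $\ln D_B(-s)\geq cs$. On the other hand,
\[
\frac{d}{ds}\ln D_{B_N}(-s)=\tr\,(s-K_{B_N})^{-1}\leq\varepsilon(s):=\sum_{x\in S}\min\big(m(x),1/s\big).
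\]
Integrating and letting $N\to\infty$, we get $cs\leq\int_0^s\varepsilon(t)\,dt$. As $\varepsilon$ tends to $0$ at infinity, $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The kernel of $G$ with respect to $m$ is $h$, which is positive by irreducibility. Jentzsch's theorem shows that $\lambda_0$ is positive and simple. It provides positive eigenfunctions $\varphi$ of $G$ and $\varphi^*$ of its adjoint, and $\varphi=\lambda_0G\varphi$ is bounded. Lemma \ref{det} gives the trace formula and $\re\lambda_n\geq\lambda_0$, whence $\Pi\geq1$. It also gives
\begin{equation}\label{Piinf}
1/\Pi=-\lambda_0D_S'(\lambda_0),
\end{equation}
which is not zero because $\lambda_0$ is simple.

Let $\mu:=\lambda_0(S\setminus\{y\})$, and let $\psi\neq0$ satisfy $\psi=\mu G^{S\setminus\{y\}}\psi$. Then $|\psi|\leq\mu G|\psi|$. The inequality is strict at $y$, where $\psi$ vanishes. Taking the scalar product with $\varphi^*$ in $\LL^2(m)$, we obtain $\mu>\lambda_0$.

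(b) Let $\varphi_N$ be the positive eigenvector of $K_{S_N}$, extended by zero and normalized in $\LL^2(m)$. It is fixed by the operator $\lambda_0(S_N)G^{S_N}$, and these operators converge in norm to the compact operator $\lambda_0G$. So a subsequence of $(\varphi_N)$ converges in $\LL^2(m)$, hence pointwise, to a non-negative unit vector fixed by $\lambda_0G$. This vector is a positive multiple of $\varphi$.

Fix $x,y\in S$ and write \eqref{pointwise} for $K_{S_N}$, with $N$ large. The hitting probability is $G^{S_N}(x,y)/G^{S_N}(y,y)$, which tends to $h(x,y)$. By Lemma \ref{det} and part (a), the number $\beta_y$ associated with $K_{S_N}$ tends to the one associated with $K$. By Lemma \ref{det} and \eqref{Piinf},
\[
1/\Pi(S_N)=-\lambda_0(S_N)\,D_{S_N}'(\lambda_0(S_N))\longrightarrow1/\Pi.
\]
Since $\Phi$ is upper semicontinuous, \eqref{pointwise} passes to the limit along the subsequence. The criterion for $a_\varphi<\infty$ follows, because $h\leq1$.

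(c) We have $\EE_x[\zeta]=\sum_yG(x,y)\leq T$. So a non-explosive process is a.s.\ absorbed, and it visits $O$ beforehand. Thus \eqref{minO} is valid, and we conclude as in the finite case.

(d) If $K$ is reversible, so are the $K_{S_N}$. The same limiting argument applies to the reversible bound of Proposition \ref{finite}.
\end{proof}

For $y\notin S_N$ we have $\lambda_0<\lambda_0(S\setminus\{y\})\leq\lambda_0(S_N)$. Hence $\beta_y$ is unbounded on any infinite set, as announced in the introduction.

\begin{proof}[Proof of Proposition \ref{converse}]
(a) For a finite generator, the inequality $\re\lambda_n\geq\lambda_0$ means that $w:=\lambda_0/\lambda_n$ satisfies $|w|^2\leq\re w$. So $|1-w|^2\leq1-\re w\leq e^{-\re w}$. Taking the product over $n\geq1$ for the generator $K_{S_N}$, we get
\[
2\ln\Pi(S_N)\geq\lambda_0(S_N)\,T_{S_N}-1.
\]
The result follows, since $\lambda_0(S_N)$ is non-increasing and $T_{S_N}$ increases to $T=+\infty$.

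(b) We have
\[
T=\int_0^\infty\sum_x\PP_x[X_t=x,\ t<\zeta]\,dt=\int_0^\infty\tr e^{-tA}\,dt,
\]
so the equivalence is a consequence of the spectral theorem. When $T<\infty$, the operator $G=A^{-1}$ is Hilbert--Schmidt on $\LL^2(\eta)$. By dominated convergence, $G^{S_N}\to G$ for this Hilbert--Schmidt norm too. Hence $\det_2(I-zG)$ is the same function in $\LL^2(\eta)$ and in $\LL^2(m)$, and the two lists of eigenvalues coincide.

(c) To be absorbed from $x$, the process must visit every $y\leq x$. So $h(x,y)=1$ for these $y$, and
\[
\sum_{y\leq x}G(y,y)\leq\EE_x[\zeta]\leq T.
\]
This shows that $T=\sup_x\EE_x[\zeta]$. If $T<\infty$, Theorem \ref{main}(c) allows us to take $f=\varphi$. Conversely, let $f$ be as in the statement. Then $-K_{S_N}f\geq\lambda f$ on $S_N$, so $\lambda G^{S_N}f\leq f$. In the limit we get $\EE_x[\zeta]\leq\sup f/(\lambda\inf f)$.

Assume now that $T<\infty$. For $x\geq2$, the strong Markov property gives
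\[
\varphi(x)-\varphi(x-1)=\lambda_0\,\EE_x\Big[\int_0^{\tau_{x-1}}\varphi(X_t)\,dt\Big]>0.
\]
As soon as $S_N$ contains $1$, it is an interval, because $K_{S_N}$ is irreducible. We can thus apply Lemma \ref{skip} to $K_{S_N}$ and pass to the limit as above:
\[
\frac{\varphi(x)}{\varphi(1)}=\frac{D_{\{x+1,x+2,\dots\}}(\lambda_0)}{D_{\NN\setminus\{1\}}(\lambda_0)}.
\]
For $B=\{x+1,x+2,\dots\}$, both $T_B$ and the Hilbert--Schmidt norm of $G^B$ are at most $m(B)$. So the numerator tends to $1$ as $x\to\infty$. The product formula of Lemma \ref{det} completes the proof.
\end{proof}

We end with two illustrations of Condition \eqref{T}.

\begin{exa}
(a) The condition is preserved when arbitrary jumps are added at a bounded rate. Let $K$ be non-explosive and satisfy \eqref{T}. Let $Q$ be any Markov generator on $S$ with $|Q(x,x)|\leq c$ for all $x$, where $c>0$. The process generated by $K+Q$ moves according to $I+Q/c$ at the times of an independent Poisson process of rate $c$, and follows $K$ in between.

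A stretch between two Poisson times which starts from $z$ ends in absorption with probability $\EE_z[e^{-c\zeta}]\geq e^{-cT}$, where $\zeta$ is the lifetime under $K$. So the mean number of stretches is at most $e^{cT}$. Each of them spends a mean time at most $G(x,x)$ at $x$. Therefore $K+Q$ is non-explosive, has the same set $O$, and its Green function has trace at most $Te^{cT}$. Theorem \ref{main}(c) thus covers every such perturbation of the birth and death processes of \cite{DM2}, for instance by multiple births or partial catastrophes.

(b) Outside the skip-free case, a bounded mean absorption time does not imply a finite amplitude. Take $S=\ZZ_+$. From $x\geq1$, the process jumps to $x-1$ at rate $1$ and to $0$ at rate $1$ (these rates add up for $x=1$). From $0$, it jumps to $x\geq1$ at rate $2^{-x}$ and is absorbed at rate $3$. Then $O=\{0\}$ and $\sup_x\EE_x[\zeta]<\infty$.

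A positive solution of $Kf=-\lambda f$ with $f(0)=1$ satisfies
\[
(2-\lambda)f(x)=f(x-1)+1\quad(x\geq1),\qquad \lambda+\sum_{x\geq1}2^{-x}f(x)=4.
\]
The first equation forces $\lambda<2$ and determines each $f(x)$ as an increasing function of $\lambda$. So the second has at most one solution. It is $\lambda=1$, for which $f(x)=1+x$ is unbounded.
\end{exa}

\end{document}
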